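\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{hyperref}
\setenumerate{label=(\arabic*),itemsep=\smallskipamount,topsep=3pt}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Sp}{\mathsf{Sp}}
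\newcommand{\Un}{\mathsf{U}}
\newcommand{\geo}{\partial_{\infty}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Isom}{Isom}

\title{Anosov representations of amalgams in the least dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that virtual amalgams of convex cocompact rank 1 groups along compact totally geodesic submanifolds admit $1$-Anosov representations over $\C$ in the dimension of the smallest proximal real representation of the ambient group. This is optimal for quaternionic and octonionic lattices. For doubles of lattices in $\Sp(n,1)$ along lattices in $\Un(n,1)$, it lowers the bound $2025\,n^8$ of Dey--Tsouvalas to $n(2n+3)$, and no Anosov representation of any type exists in a smaller dimension. For these groups and $n\ge4$, we also find the exact least dimension over $\R$, which is asymptotic to $\frac43n^4$. The same asymptotic cost is sufficient, and in general necessary, if a hyperbolic double is to be represented without passing to a subgroup of finite index.
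\end{abstract}

\maketitle

\section{Introduction}

The Anosov representations of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW} play in higher rank the part that convex cocompact representations play in rank 1. Many of the known examples are obtained by gluing simpler ones, as in the combination theorems of Dey--Kapovich \cite{DK} and Danciger--Gu\'eritaud--Kassel \cite{DGK}.

Dey and Tsouvalas \cite{DT} glued rank 1 groups along geometric subgroups. Let $\G$ be convex cocompact in $\mathsf{G}=\mathsf{O}(n,1)$, $\Un(n,1)$ or $\Sp(n,1)$, and suppose that $\G$ meets one of a list of standard subgroups $\sL<\mathsf{G}$ in a lattice $\sH$ of $\sL$. Their first main theorem provides a finite-index subgroup $\G'<\G$ containing $\sH$ such that the \emph{virtual double} $\G'*_\sH\G'$ has a $1$-Anosov representation into $\SL_d(\C)$, with $d$ depending only on $\mathsf{G}$. The dimension is large: for the pair $(\Sp(n,1),\Un(n,1))$ they give $d=2025\,n^8$, whereas $\G$ itself is Anosov in dimension $2n+2$. We address the following:

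\begin{question}\label{q}
What is the least dimension in which these amalgams are Anosov? How does it change if the representation must be real, or if $\G'$ must be $\G$?
\end{question}

Throughout, $X=\Hy^n_\K$ is a rank 1 symmetric space, where $n\geq2$ and $\K=\R,\C,\HH$ or $\mathbb{O}$. We let $Y\subsetneq X$ be a complete totally geodesic submanifold of positive dimension. The number $d(X)$ in Table~\ref{tab} is the dimension of the smallest proximal real representation of $\Isom(X)$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||c|c|c|c|}\hline
$X$ & $\Hy^n_\R$ & $\Hy^n_\C$ & $\Hy^n_\HH$ & $\Hy^2_{\mathbb{O}}$\\ \hline
$d(X)$ & $n+1$ & $n(n+2)$ & $n(2n+3)$ & $26$\\ \hline
\end{tabular}
\smallskip
\caption{}\label{tab}
\end{table}

\begin{maintheorem}\label{A}
Let $\G_1,\G_2<\Isom(X)$ be convex cocompact, and let $\sH<\G_1\cap\G_2$ preserve $Y$ and act cocompactly on it.
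\begin{enumerate}
\item There is $R>0$, depending only on $X$ and $Y$, with the following property. If $\dist(Y,\g Y)\ge R$ for all $\g\in(\G_1\cup\G_2)\sm\sH$, then $\G_1*_\sH\G_2$ admits a faithful $1$-Anosov representation into $\GL_{d(X)}(\C)$.
\item If $\sH$ is separable in $\G_1$ and $\G_2$, then there are finite-index subgroups $\G_i'<\G_i$ containing $\sH$ such that $\G_1'*_\sH\G_2'$ admits such a representation.
\end{enumerate}
The determinants are $\pm1$, and equal to $1$ if the $\G_i$ lie in the identity component of $\Isom(X)$.
\end{maintheorem}

The intersection of a finitely generated linear group with an algebraic subgroup is separable \cite{Ber}. Hence (2) covers every pair $(\mathsf{G},\sL)$ treated in \cite{DT}.\footnote{We work in $\Isom(X)$. For subgroups of the matrix groups used in \cite{DT}, this divides out a finite central subgroup of scalars.} It also covers the octonionic plane, every $Y$, and two different vertex groups. For superrigid lattices the dimension cannot be lowered.

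\begin{maintheorem}\label{B}
In the setting of Theorem~\ref{A}, let $\G_1,\G_2$ be uniform lattices, and let $d<d(X)$.
\begin{enumerate}
\item If $X=\Hy^n_\HH$ or $\Hy^2_{\mathbb{O}}$, then $\G_1*_\sH\G_2$ has no $1$-Anosov representation into $\GL_d(\C)$.
\item If $X=\Hy^n_\HH$ and $Y$ is the standard $\Hy^l_\R$ or $\Hy^l_\C$, where $2\le l\le n$, then $\G_1*_\sH\G_2$ has no $k$-Anosov representation into $\GL_d(\C)$ for any $k$.
\end{enumerate}
\end{maintheorem}

Part (1) is a direct consequence of superrigidity. Part (2) is not visible in the vertex groups, which are $2$-Anosov in dimension $2n+2$; the obstruction comes from the gluing.

One might hope for Theorem~\ref{A} with real coefficients, or with no passage to finite index. Both hopes fail, and we can measure by how much. Put
\[
D(n)=\tfrac13\,n(n+1)(2n+1)(2n+5).
\]

\begin{maintheorem}\label{C}
Let $n\ge4$, $X=\Hy^n_\HH$ and $Y=\Hy^n_\C$, and let $\sL$ be the image of $\Un(n,1)$ in $\Isom(X)$. Let $\G<\Isom(X)$ be a uniform lattice such that $\sH=\G\cap\sL$ is a lattice in $\sL$.
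\begin{enumerate}
\item The least $d$ for which some virtual double $\G'*_\sH\G'$ admits a $1$-Anosov representation into $\GL_d(\R)$ is exactly $D(n)$.
\item If $\sH$ is almost malnormal in $\G$, then $\G*_\sH\G$ admits a faithful $1$-Anosov representation into $\GL_d(\R)$ with $d=D(n)+(n+1)(2n+3)+1$.
\item If $Y$ meets $\g Y$ for some $\g\in\G\sm\sH$, then $\G*_\sH\G$ has no $1$-Anosov representation into $\GL_d(\C)$ with $d<D(n)$. For every $n$, this happens for some $\G$ in which $\sH$ is almost malnormal.
\end{enumerate}
\end{maintheorem}

Almost malnormality is necessary for $\G*_\sH\G$ to be hyperbolic. So the least dimension that serves for all the hyperbolic doubles in Theorem~\ref{C} is $\frac43n^4+O(n^3)$, over $\R$ and over $\C$. We add three remarks.

\begin{enumerate}[label=(\alph*)]
\item Theorem~\ref{A} is proved by bending, in the sense of \cite{JM}. The idea of bending by a matrix with eigenvalues $1$ and $\sqrt{-1}$ is taken from \cite[Lem.~3.2]{DT}, where it handles abelian edge groups without loss of dimension. For $X=\Hy^n_\R$ the same dimension as ours is obtained in \cite[Rem.~5.4]{DT}. The new ingredient is Lemma~\ref{lem:pos}, which shows that this bending works for every $Y$. The collar condition in (1) goes back to Baker--Cooper \cite{BC}.
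\item Linearity of doubles of this kind was proved by Tholozan--Tsouvalas \cite{TT} for cyclic $\sH$, and by Douba--Tsouvalas \cite{DoT} in a generality that includes Theorem~\ref{C}. From \cite{DoT} we borrow the idea of detecting $\sH$ by a matrix coefficient of a compact Galois conjugate. We combine it with reflections in the manner of Vinberg \cite{Vin}.
\item The value $d(X)$ is also optimal for $X=\Hy^n_\R$, $n\ge6$, though for a cheap reason. Take $\G_i=\sH=\mathbb{Z}\times A_n<\mathsf{O}(1,1)\times\mathsf{O}(n-1)$. In a faithful $1$-Anosov representation, the alternating group $A_n$ acts trivially on the two extreme eigenlines of $\mathbb{Z}$, and it needs $n-1$ further dimensions. We do not know the optimal value for $X=\Hy^n_\C$. Nor do we close the gap of order $n^2$ between parts (2) and (3) of Theorem~\ref{C}.
\end{enumerate}

\subsection*{Outline}
Section~\ref{s2} sets up a contraction lemma and normal forms, from which all our Anosov estimates follow. Section~\ref{s3} proves Theorem~\ref{A}. Section~\ref{s4} constructs the real representations in Theorem~\ref{C}. In Section~\ref{s5} we use superrigidity to describe all representations of small dimension, and we find non-transverse pairs in their limit sets. This gives Theorem~\ref{B} and the rest of Theorem~\ref{C}.

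\section{Bending and contraction}\label{s2}

The letters $c,C$ denote positive constants that may change from line to line. Let $\F=\R$ or $\C$, and write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values.

\subsection{Anosov representations}
A representation $\rho:\Delta\to\GL_d(\F)$ of a finitely generated group is \emph{$k$-Anosov} if
\[
\frac{\sigma_k}{\sigma_{k+1}}(\rho(w))\ge c\,e^{c|w|_\Delta}\qquad\text{for all }w\in\Delta,
\]
where $|\cdot|_\Delta$ is a word length. By \cite{KLP,BPS}, $\Delta$ is then hyperbolic, and this agrees with the definition in \cite{Lab,GW}. Such a $\rho$ is also $(d-k)$-Anosov, and it has continuous equivariant limit maps $\xi_\rho^k,\xi_\rho^{d-k}$ from $\geo\Delta$ to the Grassmannians. If $w$ has infinite order, then $\rho(w)$ has attracting subspaces of dimensions $k$ and $d-k$, and these are the images of $w^+$. The limit maps are \emph{transverse}: $\xi_\rho^k(x)\cap\xi_\rho^{d-k}(y)=0$ for $x\ne y$.

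\subsection{A contraction lemma}
We give $\PP(\F^d)$ the metric $\delta([p],[q])=|p\wedge q|/(|p||q|)$. For unit vectors $p,q$ and $s\in\GL_d(\F)$,
\begin{equation}\label{lip}
\delta(s[p],s[q])\le\frac{\|\wedge^2s\|}{|sp|\,|sq|}\,\delta([p],[q]).
\end{equation}
The next proof is the argument of Earle--Hamilton \cite{EH}, restricted to projective maps.

\begin{lemma}\label{lem:contr}
Let $\Omega\subset\PP(\F^d)$ be open and relatively compact in an affine chart. Let $\Omega'\subset\Omega$ be compact and nonempty, and let $C_0>0$. There is $c>0$ with the following property. Suppose that $s_0,\dots,s_m\in\GL_d(\F)$, that $s_j$ is $C_0e^{-t_j}$-Lipschitz on $\Omega$ for some $t_j\geq0$, and that $s_j\Omega\subset\Omega'$ for $j\ge1$. Then
\[
\frac{\sigma_1}{\sigma_2}(s_0s_1\cdots s_m)\ge c\,e^{c(m+t_0+\dots+t_m)}.
\]
\end{lemma}

\begin{proof}
Work in the chart, whose Euclidean metric is comparable with $\delta$ on $\Omega$. For $z\in\Omega$ and a tangent vector $v$, let $F(z,v)$ be the supremum of $|d\varphi_z(v)|$ over all linear fractional functions $\varphi:\Omega\to\F$ with $\varphi(z)=0$ and $|\varphi|<1$. Projective maps from $\Omega$ to itself do not increase $F$. Choose $\epsilon>0$ smaller than the distance from $\Omega'$ to the complement of $\Omega$. Affine functions give $F(z,v)\ge c|v|$. Restricting $\varphi$ to a line gives $F(z,v)\le|v|/\epsilon$ for $z\in\Omega'$.

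Let $j\ge1$ and $z\in\Omega$, and put $\lambda=\diam(s_j\Omega)\le Ce^{-t_j}$. The projective map $s_j+\frac\epsilon\lambda(s_j-s_j(z))$ still sends $\Omega$ into itself. It has the same value at $z$ as $s_j$, and its derivative is $1+\epsilon/\lambda$ times that of $s_j$. So $s_j$ contracts $F$ by the factor $\lambda/(\lambda+\epsilon)\le e^{-c(1+t_j)}$. By the chain rule, the derivative of $s=s_0\cdots s_m$ at a point $[p]\in\Omega'$ has norm at most $Ce^{-c(m+t_0+\dots+t_m)}$.

On the other hand, let $|p|=1$, and take a unit vector $v$ in the span of the first two right singular vectors of $s$ with $sv\perp sp$. The norm of the derivative at $[p]$ is at least $|sp\wedge sv|/|sp|^2=|sv|/|sp|\ge\sigma_2(s)/\sigma_1(s)$.
\end{proof}

\subsection{Normal forms}\label{ss:normal}
Let $\G_1,\G_2,\sH$ be as in Theorem~\ref{A}, and put $\Delta=\G_1*_\sH\G_2$. Fix $o\in Y$, and write $|f|=\dist(o,fo)$ for $f\in\Isom(X)$. Let $\sL$ be a closed group of isometries that preserves $Y$, is transitive on $Y$, and contains $\sH$. Let $N\subset\geo X\sm\geo Y$ be the compact set of endpoints of the rays from $o$ orthogonal to $Y$. Call an isometry $a$ \emph{normal} if $ao\neq o$ and the rays from $o$ through $ao$ and $a^{-1}o$ end in $N$.

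If $\geo Y\cap f\geo Y=\emptyset$, then $\dist(Y,fY)=\dist(p,fp')$ for some $p,p'\in Y$. This applies whenever $\dist(Y,fY)>0$, and then $[p,fp']$ is orthogonal to $Y$ and $fY$. Choosing $\ell,\ell'\in\sL$ with $\ell o=p$ and $\ell'p'=o$, we get in that case
\begin{equation}\label{lal}
f=\ell a\ell',\qquad a\text{ normal},\qquad|a|=\dist(Y,fY).
\end{equation}

Fix $r$ such that the $\sH$-translates of the ball $B(o,r)$ cover $Y$. Each double coset $\sH\g\sH\subset\G_i$ contains an element $a$ with $|a|\le\dist(Y,\g Y)+2r+1$. Hence:
\begin{equation}\label{finite}
\text{for each $R$, only finitely many $\sH\g\sH\subset\G_i$ satisfy $\dist(Y,\g Y)\le R$.}
\end{equation}

Now assume that $\geo Y\cap\g\geo Y=\emptyset$ for all $\g\in(\G_1\cup\G_2)\sm\sH$. Let $\mathcal{A}_i$ be the set of $f\in\G_i\sm\sH$ for which $p,p'$ above can be taken in $B(o,r)$. For such $f$ we can take $|\ell|,|\ell'|\le r$ in \eqref{lal}. Since $\G_i\sm\sH=\sH\mathcal{A}_i\sH$, every $w\in\Delta$ can be written as $h_0a_1h_1\cdots a_mh_m$, with $h_j\in\sH$ and with the $a_j$ alternately in $\mathcal{A}_1$ and $\mathcal{A}_2$. Convex cocompactness gives
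\begin{equation}\label{length}
|w|_\Delta\le C\Big(1+m+\sum|a_j|+\sum|h_j|\Big).
\end{equation}

Let $\tau$ be a faithful representation of a group containing $\G_1$ and $\G_2$, and let the matrix $g$ commute with $\tau(\sH)$. The \emph{bent representation} $\rho_g$ of $\Delta$ is $\tau$ on $\G_1$ and $g\tau g^{-1}$ on $\G_2$. For $w$ as above,
\begin{equation}\label{word}
\rho_g(w)=g^{e}\,\tau(h_0)\prod_{j=1}^m\big(\tau(a_j)\,g^{\pm1}\tau(h_j)\big)\;g^{e'},\qquad e,e'\in\{0,\pm1\}.
\end{equation}
If $\rho_g$ is Anosov, then it is faithful. Indeed, its kernel is finite and normal, so it lies in a vertex group.

\section{Amalgams in dimension $d(X)$}\label{s3}

\subsection{The smallest proximal representation}
We recall the standard linear model of $X$; see \cite[\S19]{Mos}. Scale the metric so that the largest sectional curvature is $-1$. Identify $T_oX$ with $\K^n$, and $\geo X$ with its unit sphere.

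For $\K=\R$, let $V=\R^{n+1}$, with the form $B(v,v)=v_{n+1}^2-v_1^2-\dots-v_n^2$, and let $\xi(u)=(u,1)/\sqrt2$. For $\K\ne\R$, let
\[
V=\left\{\begin{pmatrix}A&-u\\u^*&-\tr A\end{pmatrix}:\ A=A^*\in\mathsf{Mat}_n(\K),\ u\in\K^n\right\},\qquad
\xi(u)=\frac12\begin{pmatrix}uu^*&-u\\u^*&-1\end{pmatrix},
\]
with $B(v,v')=\re\tr(vv')$. Then $\dim V=d(X)$, and $\Isom(X)$ acts faithfully on $V$ preserving $B$. The action is by conjugation for $\Un(n,1)$ and $\Sp(n,1)$, and by Jordan algebra automorphisms for $\mathsf{F}_4^{-20}$. We denote it by $\tau$, and we use the following properties.

\begin{enumerate}[label=(V\arabic*)]
\item The geodesic symmetry $s_o$ splits $V$ into eigenspaces $V^+\oplus V^-$. The form $B$ is positive definite on $V^+$ and negative definite on $V^-$. We give $V$ the inner product $B(\tau(s_o)\cdot,\cdot)$, for which the $\xi(x)$ are unit vectors.
\item The map $\xi$ is equivariant up to positive scalars, and $B(\xi(x),\xi(y))\ge0$, with equality only for $x=y$. The space $V^-$ is identified with $T_oX$ by a similarity, and the $V^-$-component of $\xi(x)$ points towards $x$.
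\item The transvection of length $t$ along a geodesic through $o$ towards $x$ is self-adjoint. It has the simple eigenvalue $e^{\nu t}$ on $\xi(x)$, and its other eigenvalues are at most $e^{(\nu-1)t}$. Here $\nu=1$ for $\K=\R$, and $\nu=2$ otherwise.
\end{enumerate}

Let $V^{(2)}\subset V\otimes V$ be the span of the vectors $\xi(x)\otimes\xi(x)$. It is invariant under $\Isom(X)$, in particular under $s_o$. So $B\otimes B$ restricts to a nondegenerate form on it, which we also call $B$. In what follows, $(U,\eta)$ is either $(V,\xi)$ or $(V^{(2)},\xi\otimes\xi)$, and $\eta^*(y)=B(\eta(y),\cdot)$. By (V3) and the Cartan decomposition, the action on $U$ satisfies
\begin{equation}\label{exp}
\frac{\tau(f)}{\|\tau(f)\|}=\eta(x)\otimes\eta^*(y)+O(e^{-|f|}),\qquad\|\wedge^2\tau(f)\|\le e^{-|f|}\|\tau(f)\|^2,
\end{equation}
where $x$ and $y$ are the endpoints of rays from $o$ through $fo$ and $f^{-1}o$.

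\subsection{Positioning the limit sets}
Let $V_0\subset V$ be the span of $\xi(\geo Y)$. It is invariant under the stabilizer of $Y$, which contains $s_o$. Hence $B$ is nondegenerate on $V_0$. Let $V_1$ be its $B$-orthogonal complement, let $\pi:V\to V_0$ be the projection along $V_1$, and put
\[
Q(x)=B(\pi\xi(x),\pi\xi(x)),\qquad x\in\geo X.
\]

\begin{lemma}\label{lem:pos}
The function $Q$ vanishes on $\geo Y$ and is positive on $\geo X\sm\geo Y$.
\end{lemma}

\begin{proof}
The first claim follows from (V2). Let $x\notin\geo Y$. Some geodesic ray to $x$ leaves $Y$ orthogonally. The stabilizer of $Y$ is transitive on $Y$ and preserves the sign of $Q$, so we may assume that this ray starts at $o$. By (V2), $V_0\cap V^-=T_oY$, and the $V^-$-component of $\xi(x)$ is orthogonal to this space. As $\pi$ commutes with $s_o$, we get $\pi\xi(x)\in V^+$. This vector is nonzero, because $B(\pi\xi(x),\xi(z))=B(\xi(x),\xi(z))>0$ for $z\in\geo Y$. Now apply (V1).
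\end{proof}

\subsection{A criterion for bent representations}

\begin{proposition}\label{prop:bend}
Let $g\in\GL(U\otimes\F)$ commute with $\tau(\sL)$ and fix $\eta(z)$ for all $z\in\geo Y$. Suppose that
\[
\eta^*(y)\big(g^{\pm1}\eta(x)\big)\ne0\qquad\text{for all }x,y\in\geo X\sm\geo Y.
\]
Then there is $R>0$, independent of $\G_1,\G_2$ and $\sH<\sL$, such that $\rho_g$ is faithful and $1$-Anosov whenever $\dist(Y,\g Y)\ge R$ for all $\g\in(\G_1\cup\G_2)\sm\sH$.
\end{proposition}

\begin{proof}
Let $\mathcal{B}$ be the closure of $\{g^{\pm1}\tau(\ell)/\|\tau(\ell)\|:\ell\in\sL\}$. It is compact. By \eqref{exp}, the points added in the closure are of the form $\eta(z)\otimes\eta^*(z')$ with $z,z'\in\geo Y$. The hypothesis and (V2) therefore give $\eta^*(y)(b\,\eta(x))\ne0$ for all $b\in\mathcal{B}$ and $x,y\in N$.

Let $\Omega$ be the open $\epsilon$-neighborhood of $[\eta(N)]$ in $\PP(U\otimes\F)$, and let $\Omega'$ be the closed $\epsilon/2$-neighborhood. For small $\epsilon$, the set $\Omega$ is relatively compact in the chart $\eta^*(z)\neq0$, where $z\in\geo Y$, and
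\begin{equation}\label{unif}
|\eta^*(y)(bp)|\ge c\qquad\text{for }y\in N,\ b\in\mathcal{B},\ [p]\in\Omega,\ |p|=1.
\end{equation}
Let $s=\tau(a)g^{\pm1}\tau(\ell)$, with $a$ normal and $\ell\in\sL$. By \eqref{exp},
\[
sp=\|\tau(a)\|\,\|\tau(\ell)\|\,\Big(\eta^*(y)(bp)\,\eta(x)+O(e^{-|a|})\Big)
\]
for some $x,y\in N$ and $b\in\mathcal{B}$. So there is $R$ such that $|a|\ge R$ implies $s\Omega\subset\Omega'$ and $|sp|\ge c\|\tau(a)\|\|\tau(\ell)\|$. By \eqref{lip} and \eqref{exp}, $s$ is then $Ce^{-|a|-|\ell|}$-Lipschitz on $\Omega$. Likewise \eqref{unif} shows that $\tau(\ell)$ is $Ce^{-|\ell|}$-Lipschitz on $\Omega$. No choice so far involves the discrete groups.

Assume now the hypothesis on distances. In \eqref{word}, decompose each $a_j$ by \eqref{lal} and absorb the factors from $\sL$ into the neighboring $h_j$. This gives $\rho_g(w)=g^es_0s_1\cdots s_mg^{e'}$, where
\[
s_0=\tau(\ell_0),\qquad s_j=\tau(a_j')g^{\pm1}\tau(\ell_j)\quad(j\geq1).
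\]
Here $a_j'$ is normal, $|a_j'|\ge\max(R,|a_j|-2r)$, and $\ell_j\in\sL$ satisfies $|\ell_j|\ge|h_j|-2r$. Lemma~\ref{lem:contr} and \eqref{length} show that $\rho_g$ is $1$-Anosov, and hence faithful.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Let $\sL$ be the full stabilizer of $Y$, let $U=V$, and put
\[
g=\pi+\sqrt{-1}\,(1-\pi)\in\GL(V\otimes\C).
\]
This matrix commutes with $\tau(\sL)$ and fixes $\xi(\geo Y)$ pointwise. For $x,y\in\geo X$, the real and imaginary parts of $B(\xi(y),g^{\pm1}\xi(x))$ are
\[
B(\pi\xi(x),\pi\xi(y))\qquad\text{and}\qquad\pm\big(B(\xi(x),\xi(y))-B(\pi\xi(x),\pi\xi(y))\big).
\]
If both vanish, then $B(\xi(x),\xi(y))=0$, so $x=y$ and $Q(x)=0$. By Lemma~\ref{lem:pos}, $x\in\geo Y$. Thus Proposition~\ref{prop:bend} applies and proves (1). The claim on determinants holds because $\tau$ preserves $B$.

For (2), use \eqref{finite} and separability to find a finite-index subgroup $\G_i'<\G_i$ that contains $\sH$ and misses every double coset $\sH\g\sH\ne\sH$ with $\dist(Y,\g Y)\le R$. Then apply (1). \qed

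\section{Real representations of quaternionic doubles}\label{s4}

In this section $X,Y,\sL,\G,\sH$ are as in Theorem~\ref{C}, and $(U,\eta)=(V^{(2)},\xi\otimes\xi)$. Put $J=\operatorname{diag}(\mathrm{I}_n,-1)$ and $\ip xy=x^*Jy$ on $\HH^{n+1}$. A point of $\geo X$ is represented by a null vector $x$, and its image under $\xi$ is a positive multiple of $xx^*J$. We have $B(xx^*J,yy^*J)=|\ip xy|^2$. The complexifications of $V$ and $V^{(2)}$ are the irreducible representations of $\Sp_{2n+2}(\C)$ with highest weights $(1,1,0,\dots,0)$ and $(2,2,0,\dots,0)$. Weyl's formula gives $\dim V^{(2)}=D(n)$.

\subsection{Virtual doubles in dimension $D(n)$}

\begin{lemma}\label{lem:inv}
There is an involution $g\in\GL(V^{(2)})$ that commutes with $\tau(\sL)$, fixes $\eta(\geo Y)$ pointwise, and satisfies $\eta^*(y)(g\eta(x))>0$ for all $x,y\in\geo X\sm\geo Y$.
\end{lemma}

\begin{proof}
\emph{Step 1: A copy of $\operatorname{Sym}^2\C^{n,1}$.} Regard $\HH^{n+1}$ as a right complex vector space $E$, with the complex part of $\ip\cdot\cdot$ as Hermitian form. Let $e_1,\dots,e_{n+1}$ be the standard basis of $\C^{n,1}\subset E$, and put $\varepsilon_r=\ip{e_r}{e_r}$ and $f_r=e_rj$. The map $xx^*J\mapsto x\wedge xj$ identifies $V$ with a real form of the primitive part of $\wedge^2E$. It identifies $B$ with the restriction of the induced Hermitian form. The space $V^{(2)}\otimes\C$ is spanned by the squares of the decomposable bivectors that are isotropic for the complex symplectic form of $E$. Since positive factors do not matter, in this proof we take $\eta(x)=(x\wedge xj)^{\otimes2}$.

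Write $p\cdot q=\frac12(p\otimes q+q\otimes p)$. Define a $\Un(n,1)$-equivariant linear map on $\operatorname{Sym}^2\C^{n,1}$ by
\[
\Phi(e\otimes e)=\sum_{r=1}^{n+1}\varepsilon_r\,(e\wedge e_r)\cdot(e\wedge f_r).
\]
For $e=e_1$ the first term vanishes. The other $n$ terms are orthogonal and have squared norm $\frac12$. They lie in $V^{(2)}\otimes\C$ by polarization, since $e_1\wedge w$ is isotropic for $w$ in the span of the $e_r,f_r$ with $r\ge2$. By irreducibility, the image $W^+$ of $\Phi$ lies in $V^{(2)}\otimes\C$, and $\Phi$ multiplies the Hermitian form by $n/2$.

The center of $\Un(n,1)$ acts on $W^+$ and on its complex conjugate by different characters, so these spaces are orthogonal. Their sum is the complexification of a nondegenerate $\sL$-invariant subspace $W\subset V^{(2)}$. Let $\Pi$ be the $B$-orthogonal projection onto $W$, and put $g=1-2\Pi$.

\smallskip\noindent
\emph{Step 2: Computing $\Pi$.} Write a null vector as $x=a+bj$ with $a,b\in\C^{n,1}$, and put $a_e=\ip ea$ and $b_e=\ip eb$. Then
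\begin{align*}
\ip{\Phi(e\otimes e)}{\eta(x)}&=\sum_r\varepsilon_r\,(b_ea_{e_r}-a_eb_{e_r})\,(a_e\overline{a_{e_r}}+b_e\overline{b_{e_r}})\\
&=a_eb_e\big(\ip aa-\ip bb\big)+b_e^2\ip ba-a_e^2\ip ab.
\end{align*}
Points of $\geo Y$ have representatives with $b=0$, so $g$ fixes $\eta(\geo Y)$ pointwise. For any other point, $a$ and $b$ are linearly independent, so their Gram matrix is nonzero. It is traceless because $x$ is null. Right multiplication by $\HH^\times$ acts on the pair $(a,b)$ through $\R_{>0}\times\mathsf{SU}(2)$, so we may normalize
\[
\ip aa=1,\qquad\ip bb=-1,\qquad\ip ab=0.
\]
The pairing above is then $2a_eb_e$. So the $W^+$-component of $\eta(x)$ is $\frac2n\Phi(a\otimes b+b\otimes a)$.

Let $y=a'+b'j$ be normalized in the same way. Put $m_{11}=\ip a{a'}$, $m_{12}=\ip a{b'}$, $m_{21}=\ip b{a'}$, $m_{22}=\ip b{b'}$, and
\[
\beta=|\ip xy|^2=|m_{11}+\overline{m_{22}}|^2+|m_{12}-\overline{m_{21}}|^2,\qquad\mu=\re(m_{11}m_{22}+m_{12}m_{21}).
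\]
The $W^+$-components of $\eta(x)$ and $\eta(y)$ pair to $\frac4n(m_{11}m_{22}+m_{12}m_{21})$. Hence $B(\Pi\eta(x),\eta(y))=\frac8n\mu$, and
\begin{equation}\label{kernel}
\eta^*(y)(g\eta(x))=\beta^2-\tfrac{16}n\mu.
\end{equation}

\smallskip\noindent
\emph{Step 3: Positivity.} Put $T=|m_{11}|^2+|m_{22}|^2-|m_{12}|^2-|m_{21}|^2$. The Gram determinant of $a,b,a',b'$ equals $1-T+|m_{11}m_{22}-m_{12}m_{21}|^2$. It is nonpositive, because these vectors are either dependent or span a space of signature $(3,1)$. So $T\ge1$, and
\[
\beta-2\mu=\sum_{r,s}|m_{rs}|^2-4\re(m_{12}m_{21})\ge T\ge1.
\]
Thus \eqref{kernel} is at least $\beta^2-\frac8n\beta+\frac8n$. This quadratic has negative discriminant for $n>2$.
\end{proof}

Apply Proposition~\ref{prop:bend} to this $g$, and choose $\G'$ as in the proof of Theorem~\ref{A}(2). We obtain a faithful $1$-Anosov representation of $\G'*_\sH\G'$ into $\GL_{D(n)}(\R)$. This is the existence half of Theorem~\ref{C}(1).

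\subsection{Proof of Theorem~\ref{C}(2)}
The limit set of an intersection of two quasiconvex subgroups of a hyperbolic group is the intersection of their limit sets \cite{GMRS}. So almost malnormality of $\sH$ gives $\geo Y\cap\g\geo Y=\emptyset$ for $\g\in\G\sm\sH$, and \S\ref{ss:normal} applies. Write $\mathcal{A}=\mathcal{A}_1=\mathcal{A}_2$.

\smallskip\noindent
\emph{Step 1: A matrix coefficient that detects $\sH$.} The lattice $\G$ is arithmetic \cite{GS}. Being uniform, it is defined over a totally real field $K\ne\mathbb{Q}$ \cite[Prop.~2.8]{EK}. Thus $\operatorname{Ad}\G$ preserves a $K$-form of $\mathfrak{sp}(n,1)$ that becomes compact at another real place. The subspace fixed by $\operatorname{Ad}\sH$ is defined over $K$. By Borel density it is the line spanned by $I=i\,\mathrm{I}_{n+1}$, and the centralizer of $I$ is $\Un(n,1)$. Passing to the other place, we obtain an orthogonal representation $\kappa$ of $\G$ on a Euclidean space $Z$ of dimension $(n+1)(2n+3)$, and a vector $\zeta\in Z$ whose stabilizer is exactly $\sH$.

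The functional $p\otimes q\mapsto B(\pi p,q)$ is represented on $V^{(2)}$ by an $\sL$-fixed vector $v$. So $B(v,\eta(x))=Q(x)$. The function $\phi(f)=B(v,\tau(f)v)$ is $\sL$-bi-invariant. By \eqref{lal}, \eqref{exp} and Lemma~\ref{lem:pos}, it tends to $+\infty$ with $\dist(Y,fY)$. By \eqref{finite}, there is therefore $C_1>0$ such that
\[
\phi(\g)-\phi(1)+C_1\big(|\zeta|^2-\ip\zeta{\kappa(\g)\zeta}\big)>0\qquad\text{for all }\g\in\G\sm\sH.
\]
Let $\G$ act on $V^{(2)}\oplus Z\oplus\R$ by $\hat\tau=\tau\oplus\kappa\oplus1$. This space has the dimension stated in the theorem. Extend $\eta^*$ by zero. Then \eqref{exp} holds for $\hat\tau$, with $\|\hat\tau(\g)\|=e^{4|\g|}$. Define an $\sH$-fixed vector and an $\sH$-invariant functional by
\[
u=(v,\zeta,1),\qquad\alpha(v',\zeta',t)=B(v,v')-C_1\ip\zeta{\zeta'}+\big(C_1|\zeta|^2-\phi(1)\big)t.
\]
They satisfy
\begin{equation}\label{alpha}
\alpha(u)=0,\qquad\alpha(\hat\tau(\g)u)>0\ \text{ for }\g\in\G\sm\sH,\qquad\alpha(\eta(x))=\eta^*(x)(u)=Q(x).
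\end{equation}

\smallskip\noindent
\emph{Step 2: The ping-pong sets.} Let $\Sigma$ be the compact set of unit vectors $\lambda\eta(z)+\lambda'u$ with $z\in\geo Y$ and $\lambda,\lambda'\ge0$. Let $\mathcal{K}$ be the closure of $\{\hat\tau(a)/\|\hat\tau(a)\|:a\in\mathcal{A}\}$. By \eqref{lal} and \eqref{exp}, the points added in the closure are positive multiples of maps $\eta(x)\otimes\eta^*(y)$ with $x,y\notin\geo Y$. Also $a^{\pm1}\geo Y$ misses $\geo Y$ for $a\in\mathcal{A}$. So \eqref{alpha}, (V2) and Lemma~\ref{lem:pos} give
\[
\alpha(bq)>0,\qquad\eta^*(z')(bq)>0\qquad\text{for }b\in\mathcal{K},\ q\in\Sigma,\ z'\in\geo Y.
\]
Let $\Omega$ be the open $\epsilon$-neighborhood of the compact set $[\mathcal{K}\Sigma]$ in real projective space, and let $\Omega'$ be the closed $\epsilon/2$-neighborhood. For small $\epsilon$, every point of $\Omega$ has a unit representative $p$ with
\begin{equation}\label{posp}
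\alpha(p)\ge c\qquad\text{and}\qquad\eta^*(z')(p)\ge c\ \text{ for all }z'\in\geo Y.
\end{equation}
In particular, $\Omega$ is relatively compact in an affine chart.

\smallskip\noindent
\emph{Step 3: The reflection.} For $M>0$, let $\alpha_M=\alpha-2t/M$, where $t$ is the last coordinate, and let $g=1+Mu\otimes\alpha_M$. Since $\alpha_M(u)=-2/M$, the map $g$ is an involution, and it commutes with $\hat\tau(\sH)$. For $h\in\sH$ and $p$ as in \eqref{posp}, formula \eqref{exp} gives $z,z'\in\geo Y$ with
\[
g\hat\tau(h)p=\Big(e^{4|h|}\,\eta^*(z')(p)\,\eta(z)+M\alpha_M(p)\,u\Big)+O(e^{3|h|}).
\]
For large $M$, the term in parentheses is a positive multiple of a vector in $\Sigma$. Its norm is at least $c(e^{4|h|}+M)$. The relative error is therefore $O(M^{-1/4})$, uniformly in $h$ and $p$.

Fix $M$ large. By compactness of $\mathcal{K}$ and $\Sigma$, every $s=\hat\tau(a)g\hat\tau(h)$ with $a\in\mathcal{A}$ and $h\in\sH$ then satisfies $s\Omega\subset\Omega'$ and $|sp|\ge c\,e^{4|a|+4|h|}$. By \eqref{lip}, $s$ is $Ce^{-|a|-|h|}$-Lipschitz on $\Omega$. By \eqref{exp} and \eqref{posp}, we also have $|\hat\tau(h)p|\ge c\,e^{4|h|}$, so $\hat\tau(h)$ is $Ce^{-|h|}$-Lipschitz on $\Omega$. Now \eqref{word}, Lemma~\ref{lem:contr} and \eqref{length} show that bending $\hat\tau$ by $g$ gives a faithful $1$-Anosov representation of $\G*_\sH\G$. \qed

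\section{Lower bounds}\label{s5}

\subsection{Consequences of superrigidity}
We use Corlette's theorem in the following form.

\begin{theorem}[Corlette {\cite{Cor}}; see {\cite[Thm.~3.7]{FH}}]\label{thm:cor}
Let $\mathsf{G}=\Sp(n,1)$, $n\ge2$, or $\mathsf{F}_4^{-20}$. Every finite-dimensional real representation of a lattice in $\mathsf{G}$ has the form $\g\mapsto\tau(\g)\kappa(\g)$. Here $\tau$ is a continuous representation of $\mathsf{G}$, and $\kappa$ is a representation of the lattice with relatively compact image commuting with $\tau(\mathsf{G})$.
\end{theorem}

Let $\G_1,\G_2$ be uniform lattices as in Theorem~\ref{B}, and let $\rho:\Delta=\G_1*_\sH\G_2\to\GL_d(\F)$ be $k$-Anosov. Lift $\G_i$ to $\mathsf{G}$ and write $\rho|_{\G_i}=\tau_i\kappa_i$.

\begin{lemma}\label{lem:rigid}
The representations $\tau_i$ and $\kappa_i$ are $\F$-linear, and the following hold.
\begin{enumerate}
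\item $\tau_1=\tau_2$ on all transvections along geodesics of $Y$.
\item Each $\G_i$ is quasiconvex in $\Delta$. The induced maps $\iota_i:\geo X\to\geo\Delta$ satisfy $\iota_1(x)\ne\iota_2(y)$ unless $x,y\in\geo Y$.
\item If $f$ is a transvection towards $x$, then $\tau_i(f)$ has attracting subspaces of dimensions $k$ and $d-k$. They are $\xi_\rho^k(\iota_ix)$ and $\xi_\rho^{d-k}(\iota_ix)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A loxodromic $\g\in\G_i$ is the commuting product of a transvection $\g_h$ and an elliptic element. So $\tau_i(\g_h)$ is the hyperbolic part in the Jordan decomposition of $\rho(\g)$. Thus $\rho(\g)$ determines $\tau_i$ on the one-parameter group through $\g_h$. The axes of $\G_i$ are dense among the geodesics of $X$, and transvections generate $\mathsf{G}$. This gives $\F$-linearity. The axes of $\sH$ are dense among the geodesics of $Y$, which gives (1).

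The matrices $\rho(\g)$ and $\tau_i(\g_h)$ have the same attracting subspaces. In particular, $\tau_i$ is nontrivial, so $\log\|\rho(\g)\|\ge c|\g|-C$ on $\G_i$. Hence $\G_i$ is undistorted in $\Delta$, and (2) follows from \cite{GMRS}. Finally, (3) holds at attracting fixed points of elements of $\G_i$, and extends by continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
The smallest nontrivial representation of $\mathsf{F}_4^{-20}$ has dimension $26$, which settles the octonionic case. Let $X=\Hy^n_\HH$, and suppose that $\rho$ is $k$-Anosov with $d<n(2n+3)$ and $k\le d/2$. By Weyl's formula, each irreducible summand of $\tau_i$ is trivial or is the standard representation $\C^{2n+2}$. Suppose that the latter occurs $m$ times. A transvection of length $t$ then has eigenvalues $e^t,1,e^{-t}$ with multiplicities $2m,\,d-4m,\,2m$. So $k=2m$, and $m$ is the same for $i=1,2$. As $k$ is even, (1) follows.

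For (2), write the nontrivial part of $\tau_i$ as $P_i^{n+1}$. Here $P_i$ is a complex vector space of dimension $2m$ with an algebra homomorphism $\mu_i:\HH\to\operatorname{End}_\C(P_i)$, through which quaternionic matrices act. By Lemma~\ref{lem:rigid}(3), for a null vector $x$,
\[
\xi_\rho^k(\iota_ix)=\big\{(\mu_i(x_1)p,\dots,\mu_i(x_{n+1})p):p\in P_i\big\}\subset\xi_\rho^{d-k}(\iota_ix).
\]
We may assume that $Y$ is given by the last $l+1$ coordinates. Since $l\ge2$, Lemma~\ref{lem:rigid}(1) shows that $\tau_1=\tau_2$ on the group $\mathsf{SO}_0(2,1)$ acting on the last three. The nontrivial part of this restriction is $\R^3\otimes P_1=\R^3\otimes P_2$. By Schur's lemma, this equality is induced by an isomorphism $P_1\cong P_2$. We use it to identify both spaces with a single space $P$.

The $\sqrt{-1}$-eigenspace $P'$ of $\mu_2(j)$ has dimension $m$. As a $\mu_1$-module, $P\cong\C^2\otimes\C^m$. For $0\neq e\in\C^2$, the condition $(e\otimes\C^m)\cap P'\ne0$ is the vanishing of a determinant that is homogeneous of degree $m\geq1$ in $e$. So it holds for some $e$. That vector $e$ is a $\sqrt{-1}$-eigenvector of some unit imaginary quaternion $q$. We obtain $p\ne0$ with $\mu_1(q)p=\sqrt{-1}\,p=\mu_2(j)p$.

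Let $x=(0,\dots,0,q,1)$ and $y=(0,\dots,0,j,1)$. The vector $(0,\dots,0,\sqrt{-1}\,p,p)$ lies in both $\xi^k_\rho(\iota_1x)$ and $\xi^{d-k}_\rho(\iota_2y)$. But $y\notin\geo Y$, so $\iota_1x\ne\iota_2y$. This contradicts transversality. \qed

\subsection{Representations of dimension less than $D(n)$}
From now on we are in the setting of Theorem~\ref{C}. Here $V_0$ consists of the matrices in $V$ with complex entries. The space $V_1$ consists of those with entries in $\C j$, and it is isomorphic to $\wedge^2\C^{n+1}$ as a real representation of $\Un(n,1)$. The next lemma applies equally to any finite-index subgroup of $\G$ containing $\sH$.

\begin{lemma}\label{lem:small}
Let $\rho:\G*_\sH\G\to\GL_d(\F)$ be $1$-Anosov with $d<D(n)$. Then there is an invariant splitting $\F^d=(V\otimes\F)\oplus W$ with the following properties. All limit lines lie in $V\otimes\F$, and the limit hyperplanes of the two vertex groups contain $W$. On $V\otimes\F$, the representation $\rho$ agrees up to scalars with $\rho_g$, for some $g$ that commutes with $\tau(\sL)$ and is the identity on $V_0$.
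\end{lemma}

\begin{proof}
Consider the irreducible representation of $\Sp(n,1)$ with highest weight $(\lambda_1,\dots,\lambda_{n+1})$. The top eigenvalue of a transvection of length $t$ is $e^{(\lambda_1+\lambda_2)t}$. Its eigenspace is the irreducible representation of $\GL_2(\C)\times\Sp_{2n-2}(\C)$ with the same highest weight. This is a line only if $\lambda_1=\lambda_2$ and $\lambda_3=0$.

By Lemma~\ref{lem:rigid}(3), the top eigenvalue for $\tau_i$ is simple. Since $d<D(n)$, the summand carrying it is $V\otimes\C$. All other summands have $\lambda_1+\lambda_2\le1$, so they are trivial or standard.

By Lemma~\ref{lem:rigid}(1), $\tau_1=\tau_2$ on $\mathsf{SU}(n,1)$. Under this group, $V\otimes\C$ is the sum of the adjoint representation, $\wedge^2\C^{n+1}$, and the dual of the latter. For $n\ge4$ these are pairwise non-isomorphic. They also differ from the trivial representation, from $\C^{n+1}$ and from its dual. So the summand $V\otimes\C$ and its complement are the same subspaces for $\tau_1$ and $\tau_2$. Both are defined over $\F$ and preserved by $\kappa_i$, which acts on the first by scalars.

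On $V\otimes\F$ we may thus write $\tau_1=\tau$ and $\tau_2=g\tau g^{-1}$, where $g$ commutes with $\mathsf{SU}(n,1)$. Such a $g$ is scalar on each of the three constituents, so it commutes with $\sL$. We rescale it to be the identity on $V_0$. The claims about limit maps follow from Lemma~\ref{lem:rigid}(3) and the minimality of the action on $\geo\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(1)]
It remains to rule out $\F=\R$ in Lemma~\ref{lem:small}. A real $g$ acts on $V_1\cong\wedge^2\C^{n+1}$ as multiplication by a nonzero complex number. The center of $\Un(n,1)$ fixes $V_0$ pointwise, and it acts on $V_1$ by all complex numbers of modulus $1$. So $g=g_\lambda\tau(z)$, where $z\in\sL$, $\lambda>0$ and $g_\lambda=\pi+\lambda(1-\pi)$. Transversality and Lemma~\ref{lem:rigid}(2) give
\[
B(\xi(y),g_\lambda^{\pm1}\xi(x))\ne0\qquad\text{for all }x\notin\geo Y\text{ and }y\in\geo X.
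\]
As $g_\lambda^{-1}=g_{1/\lambda}$, we may assume that $\lambda\ge1$. Fix $x\notin\geo Y$. The continuous function $y\mapsto B(\xi(y),g_\lambda\xi(x))$ is positive on $\geo Y$, and equals $(1-\lambda)Q(x)\le0$ at $y=x$. So it vanishes somewhere on the sphere $\geo X$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{C}(3)}
\emph{Step 1: The obstruction.} Suppose that $\g\in\G\sm\sH$ and $Y\cap\g Y\ne\emptyset$. We may take $o$ in this intersection. Suppose that $\rho$ and $g$ are as in Lemma~\ref{lem:small}, with $\F=\C$. Let $v_o=\operatorname{diag}(\mathrm{I}_n,-n)\in V_0$. The stabilizer of $o$ preserves the splitting
\[
V=\R v_o\oplus V^-\oplus V',\qquad V'=V^+\cap v_o^\perp=\{\operatorname{diag}(A,0):A=A^*,\ \tr A=0\}.
\]
The map $g$ commutes with $s_o\in\sL$, fixes $v_o$, and preserves $v_o^\perp$. So it preserves the complexified splitting. The same holds at every point of $Y$, in particular at $\g^{-1}o$. Hence $\tau(\g)g\tau(\g)^{-1}$ also fixes $v_o$ and preserves the splitting at $o$.

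Let $w$ be the product of $\g$ in the first vertex group and $\g^{-1}$ in the second. No nontrivial power of $w$ lies in a vertex group, so $w$ has infinite order and $w^+\notin\iota_1(\geo X)$. The commutator $\rho_g(w)=\tau(\g)g\tau(\g)^{-1}g^{-1}$ is proximal, and its attracting line $[v]=\xi^1_\rho(w^+)$ lies in one of the three complexified summands. It is not $[v_o]$, since $\rho_g(w)$ fixes $v_o$ and has determinant $1$.

Consider the real and imaginary parts of $u\mapsto B(\xi(u),v)$ on the unit sphere of $\HH^n=\R^{4n}$. If $v\in V^-\otimes\C$, they are linear forms, so they have a common zero. If $v\in V'\otimes\C$, they are traceless quadratic forms. Two real quadratic forms in at least three variables with no common nontrivial zero have a positive definite linear combination \cite{Cal}. So there is a common zero in this case too. Thus $\xi_\rho^1(w^+)\subset\xi_\rho^{d-1}(\iota_1u)$ for some $u\in\geo X$, contradicting transversality.

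\smallskip\noindent
\emph{Step 2: Examples.} Realize $\Sp(n,1)$ by the form $\operatorname{diag}(\mathrm{I}_n,-\sqrt2)$, whose Galois conjugate is definite. For an integer $b\geq1$, let $\G(b)$ be the group of its matrices with entries in $\mathbb{Z}[\sqrt2][i,j,k]$ that are congruent to the identity modulo $b$. This is a uniform lattice, and it meets $\Un(n,1)$ in a uniform lattice. Choose $0<\theta_1<\dots<\theta_n<\pi/2$ with rational sines and cosines, and put
\[
\omega=\operatorname{diag}(q_1,\dots,q_n,i),\qquad q_r=i\cos\theta_r+j\sin\theta_r.
\]
Then $\omega^2=-1$, so $\omega$ normalizes $\G_0=\G(b)\cap\omega\G(b)\omega^{-1}$. Let $\G$ be the image of $\G_0\langle\omega\rangle$ in $\Isom(X)$. The element $\omega$ fixes the origin $o\in Y$ and is not in $\sL$. It remains to show that, for large $b$, every $\g\in\G$ with $\geo Y\cap\g\geo Y\ne\emptyset$ lies in $\sL$. This implies that $\sH$ is almost malnormal.

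Lift such an element to $\g=\g_0\omega^e$, with $\g_0\in\G_0$ and $e\in\{0,1\}$. Put $T(\g)=I^{-1}\g I\g^{-1}$, where $I=i\,\mathrm{I}_{n+1}$ as before. The isometry $I$ fixes $Y$ pointwise, and $\g I\g^{-1}$ fixes $\g Y$ pointwise. Both therefore fix a common point of $\geo X$ and preserve its horospheres. So $T(\g)$ does too, and its eigenvalues as a complex matrix of size $2n+2$ have modulus $1$. The same is true of its Galois conjugate, which lies in a compact group.

The coefficients of the characteristic polynomials of $T(\g)$ and $T(\omega^e)$ are thus bounded at both real places, independently of $b$. Their differences lie in $(b/b_0)\,\mathbb{Z}[\sqrt2]$, for an integer $b_0$ that depends only on $\omega$. For large $b$ the two polynomials must coincide.

If $e=0$, then $T(\g)$ is unipotent. Its Galois conjugate lies in a compact group, so $T(\g)=1$ and $\g\in\Un(n,1)$. If $e=1$, the characteristic polynomial is
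\[
(t-1)^2\prod_{r=1}^n\big(t^2-2t\cos2\theta_r+1\big).
\]
These $n+1$ quadratic factors are pairwise coprime and self-reciprocal. Their kernels, evaluated at $T(\g)$, split $\HH^{n+1}$ into mutually orthogonal quaternionic lines, none of which can be null. Every $T(\g)$-invariant quaternionic line is one of these. So $T(\g)$ has no fixed point in $\geo X$, and this case does not occur. \qed

\end{document}
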